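\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact phase-ordering threshold and its logarithmic size dependence in globally coupled chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of phase ordering in $N$ globally coupled bistable chaotic maps with slope $1<\mu<2$. Simulations started with equally populated phases have indicated an ordering transition at a coupling below the synchronization threshold $\varepsilon_s=1-1/\mu$. We prove that the gap between these couplings is a finite-size effect. For every coupling below $\varepsilon_s$, the probability that any map ever changes phase is exponentially small in $N$, whereas at $\varepsilon_s$ the system orders almost surely. The critical coupling of the infinite system is therefore exactly $\varepsilon_s$. The gap closes as $1/\ln N$, and we give explicit upper and lower bounds of this order. For a small initial magnetization $m$, its width is of order $1/|\ln(|m|+N^{-1/2})|$. We also derive the saturation values of the persistence probability up to the upper synchronization boundary.
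\end{abstract}

\maketitle

\section{Introduction.}

Populations whose members respond to a common field occur throughout physics and biology. Globally coupled maps \cite{Kaneko1} are among their simplest chaotic models, and they display synchronization, clustering and collective motion. Their dependence on the population size can be subtle, because fluctuations of the mean field act back on every element \cite{Kaneko2}.

When the local map has two symmetric attractors, each element carries a spin, and one can ask whether the coupling aligns the spins. For the map of Miller and Huse \cite{Huse}, this question has been studied numerically on lattices, where domains are pinned at weak coupling and grow at strong coupling \cite{Chate,Kock}. Alvarez-Llamoza and Cosenza \cite{AC} considered global coupling. With slope $\mu=1.9$, $N=10^5$ maps and equally populated phases, they found a discontinuous ordering transition at the coupling $\varepsilon_1=0.43$. Since synchronization sets in at $\varepsilon_s=1-1/\mu\approx0.474$, they concluded that ordering precedes synchronization, with a desynchronized ordered phase in between. We know of no later determination of this threshold or of its dependence on $N$.

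Rigorous results on symmetry breaking concern other coupled maps. They include a pitchfork bifurcation in the infinite-size limit of fractional linear maps \cite{BKZ}, and asymmetric invariant polytopes for coupled circle maps \cite{Fernandez,FS}. From these lines of work we borrow two general methods: comparison with independent elements, and the construction of invariant regions. We also use the classical idea that a fluctuation of size $N^{-1/2}$ leaves an unstable state in a time of order $\ln N$ \cite{Suzuki}.

In this article we prove that, for every $\mu\in(1,2)$, the ordering threshold tends to $\varepsilon_s$ as $N\to\infty$, and that it lies below $\varepsilon_s$ by an amount of order $1/\ln N$. The desynchronized ordered phase of Ref.~\cite{AC} thus occurs in large finite systems, but its width vanishes in the thermodynamic limit. Section~\ref{II} defines the model, and Sec.~\ref{III} treats synchronization. Section~\ref{IV} states and proves the results on phase ordering, and compares them with the published simulations. Conclusions are given in Sec.~\ref{V}.

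\section{Globally coupled bistable chaotic maps.}
\label{II}

The system is
\begin{equation}
x^i_{t+1}=(1-\varepsilon)f(x^i_t)+\frac{\varepsilon}{N}\sum_{j=1}^N f(x^j_t),\qquad i=1,\dots,N,
\end{equation}
with $N\ge2$. We multiply the state variable of Ref.~\cite{AC} by three, so that $f=\mu g$ with
\begin{equation}
g(x)=\begin{cases}-2-x,& -3\le x\le-1,\\ x,& -1\le x\le1,\\ 2-x,& 1\le x\le3.\end{cases}
\end{equation}
Throughout, $\mu\in(1,2)$ is fixed. The local map then has two invariant chaotic intervals $I^\pm=\pm[\mu(2-\mu),\mu]$.

The function $g$ is odd, has Lipschitz constant $1$, is the identity on $[-1,1]$, and satisfies $|g|\le1$. These properties imply
\begin{equation}
g(x)\ge\min(x,2-x)\ \text{ for } 0\le x\le2,\qquad g(x)\ge x\ \text{ for } x\le1.
\label{gprop}
\end{equation}
In particular, $g(x)$ has the sign of $x$ when $|x|<2$.

We put
\begin{equation}
a=(1-\varepsilon)\mu,\qquad b=\varepsilon\mu,\qquad \delta=a-1=\mu(\varepsilon_s-\varepsilon),
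\end{equation}
where $\varepsilon_s=1-1/\mu$. Then $a+b=\mu$, and the dynamics reads
\begin{equation}
x^i_{t+1}=a\,g(x^i_t)+b\,h_t,\qquad h_t=\frac1N\sum_{j=1}^N g(x^j_t).
\label{model}
\end{equation}
For $0\le\varepsilon\le1$ we have $|x^i_t|\le\mu<2$ for $t\geq1$, and the ordered regions $(0,2)^N$ and $(-2,0)^N$ are invariant.

The spin of a map is the sign of its state. We prescribe the initial spins $s^i=\pm1$, with magnetization $m=N^{-1}\sum_i s^i$. The amplitudes $|x^i_0|$ are independent, with a common density supported in a compact subset of $(0,2)$. Reference~\cite{AC} mainly studies $m=0$ with the uniform density on $I^+$.

The variable $w^i_t=s^ig(x^i_t)$ is positive exactly when map $i$ has its initial spin. It obeys
\begin{equation}
w^i_{t+1}=g(aw^i_t+s^ibh_t),\qquad h_t=\frac1N\sum_i s^iw^i_t.
\label{w}
\end{equation}
Let $F$ be the distribution function of $w^i_0$. It is continuous and $F(1)=1$. Let $w_*\in(0,1)$ be the left end of its support.

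We use the observables of Ref.~\cite{AC}. The saturation persistence $p_\infty$ is the fraction of maps whose spin never changes. The order parameter $\langle M\rangle$ is the modulus of the time-averaged magnetization, and $\langle\sigma\rangle$ is the time average of the standard deviation $\sigma_t$ of the states. An orbit is \emph{frozen} if $p_\infty=1$. It \emph{orders} if all spins have one common, constant value after a finite time.

\section{Synchronized states.}
\label{III}

Equation~(\ref{model}) gives
\begin{equation}
|x^i_{t+1}-x^j_{t+1}|=|a|\,|g(x^i_t)-g(x^j_t)|\le|a|\,|x^i_t-x^j_t|.
\label{pair}
\end{equation}
If $\varepsilon_s<\varepsilon<1+1/\mu$, then $|a|<1$, and every orbit that stays in the domain synchronizes exponentially. This is the known range of linear stability \cite{Kaneko1,AC}.

For $0\le\varepsilon<\varepsilon_s$, almost no orbit synchronizes. To see this we use a theorem of Tsujii \cite{Tsujii}: an expanding piecewise affine map of a bounded polyhedral domain, with finitely many polyhedral pieces, has finitely many absolutely continuous ergodic invariant probability measures, and their basins cover the domain up to a Lebesgue null set.

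The map (\ref{model}) sends $[-2,2]^N$ into itself and is affine on each of $3^N$ boxes. Its linear parts are $(a\mathbf I+b\mathbf P)\mathbf S$, where $\mathbf P$ is the orthogonal projection on $(1,\dots,1)$ and $\mathbf S$ is diagonal with entries $\pm1$. Their smallest singular value is $a>1$, so the theorem applies. Hence $\langle\sigma\rangle$ is almost surely the integral of $\sigma$ against an absolutely continuous probability measure. Since $\sigma$ vanishes only on the diagonal,
\begin{equation}
\langle\sigma\rangle>0\quad\text{almost surely, for } 0\le\varepsilon<\varepsilon_s.
\label{desync}
\end{equation}

\section{Collective phases.}
\label{IV}

Our first result is the phase diagram of the infinite system.

\begin{theorem}\label{T1}
Let $m=0$, fix $\varepsilon$, and let $N\to\infty$ through even values. The following hold with probability tending to one.
\begin{enumerate}
\item[(a)] If $0\le\varepsilon<\varepsilon_s$, then $p_\infty=1$, $\langle M\rangle=0$ and $\langle\sigma\rangle>0$. The probability of failure is exponentially small in $N$.
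\item[(b)] If $\varepsilon_s\le\varepsilon\le1$, then $p_\infty=1/2$ and $\langle M\rangle=1$, with $\langle\sigma\rangle=0$ when $\varepsilon>\varepsilon_s$. This holds almost surely for every even $N$.
\item[(c)] If $1<\varepsilon<1+1/\mu$, then $p_\infty=0$, $\langle M\rangle=1$ and $\langle\sigma\rangle=0$.
\end{enumerate}
\end{theorem}

The second result resolves the neighborhood of $\varepsilon_s$. The initial asymmetry is measured by
\begin{equation}
\eta=|m|+N^{-1/2},\qquad L=\ln(1/\eta).
\end{equation}
With $[z]_+=\max(z,0)$, define the positive constants
\begin{equation}
\Lambda_+=\ln\mu\,\ln\frac1{w_*},\qquad
\Lambda_-=\int_0^\infty\ln\Big(1+(\mu-1)\big[2F(e^{-\tau})-1\big]_+\Big)d\tau.
\label{constants}
\end{equation}

\begin{theorem}\label{T2}
Fix $\Lambda>0$ and let $\eta\to0$. The following hold with probability tending to one, uniformly in $\varepsilon$ and in the initial spins.
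\begin{enumerate}
\item[(a)] If $\Lambda>\Lambda_+$ and $0\le\varepsilon\le\varepsilon_s-\Lambda/(\mu L)$, the orbit is frozen.
\item[(b)] If $\Lambda<\Lambda_-$ and $\varepsilon_s-\Lambda/(\mu L)\le\varepsilon<\varepsilon_s$, the orbit orders within $O(L)$ steps and $\langle\sigma\rangle>0$. The final spin is the sign of $h_0$, and $p_\infty$ is the fraction of maps that had this spin initially.
\end{enumerate}
\end{theorem}

For $m=0$, let $\varepsilon_1(N)$ be any coupling in $[0,1]$ at which the probability of ordering crosses $1/2$. We do not assume that there is only one. Theorems~\ref{T1}(b) and \ref{T2} give
\begin{equation}
\frac{2\Lambda_--o(1)}{\mu\ln N}\ \le\ 1-\frac1\mu-\varepsilon_1(N)\ \le\ \frac{2\Lambda_++o(1)}{\mu\ln N}.
\label{law}
\end{equation}

The proofs describe a competition between two processes. The maps drift toward the turning points $\pm1$ in a time of order $1/\delta$, and once they have all arrived the two phases are trapped. Meanwhile the initial asymmetry grows, and it becomes macroscopic in a time of order $L$.

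\subsection{Frozen states.}

In this subsection and the next, $0\le\varepsilon<\varepsilon_s$. Thus $1<a<2$ and $0\le b<\mu-1$.

\begin{lemma}\label{box}
Let $d=2\delta/a$, and suppose that $b|m|\le(2-\mu)\delta/a$. If $w^i_t\ge1-d$ for all $i$, the same holds at all later times, and no spin changes after time $t$.
\end{lemma}

\emph{Proof.} Each $w^i_t$ lies within $d/2$ of $1-d/2$, so $|h_t|\le|m|+d/2$. Since $a(1-d)=1-\delta$, we also have $|aw^i_t-1|\le\delta$. Therefore
\begin{equation}
|s^ix^i_{t+1}-1|\le\delta+\frac{b\delta}{a}+b|m|=\frac{\mu\delta}{a}+b|m|\le d.
\end{equation}
As $d<1$, Eq.~(\ref{gprop}) gives $w^i_{t+1}\ge1-d>0$. \hfill$\square$

For every even $N$, each of the $\binom N{N/2}$ balanced spin patterns thus has a trapping region with nonempty interior, all the way up to $\varepsilon_s$.

To decide whether this region is reached, we compare Eq.~(\ref{w}) with the uncoupled orbits
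\begin{equation}
r^i_{t+1}=g(ar^i_t),\qquad r^i_0=w^i_0,\qquad \zeta_t=\frac1N\sum_i s^ir^i_t.
\end{equation}
These orbits are independent and identically distributed. Induction with Eq.~(\ref{gprop}) gives
\begin{equation}
\min(a^tw_*,\,2-a)\le r^i_t\le1,
\label{rbound}
\end{equation}
and the Lipschitz property gives
\begin{equation}
|w^i_{t+1}-r^i_{t+1}|\le a|w^i_t-r^i_t|+b|h_t|.
\label{error}
\end{equation}
Define
\begin{equation}
t_*=\left\lceil\frac{\ln(1/w_*)}{\ln a}\right\rceil,\qquad
\rho=\frac\delta2\min(w_*,2-\mu),\qquad \theta=\rho\,\mu^{-t_*}.
\end{equation}

\begin{lemma}\label{freeze}
If $|m|\le\theta/2$, the probability that any spin ever changes is at most $2t_*\exp(-N\theta^2/2)$.
\end{lemma}

\emph{Proof.} The variable $\zeta_t$ is an average of $N$ independent terms, each confined to an interval of length one, and $|\mathrm E\zeta_t|\le|m|$. By Hoeffding's inequality \cite{Hoeffding}, $|\zeta_t|>\theta$ has probability at most $2\exp(-N\theta^2/2)$. It suffices to show that the orbit is frozen whenever $|\zeta_t|\le\theta$ for all $0\le t<t_*$.

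Let $u_t=\max_i|w^i_t-r^i_t|$. Since $|h_t|\le|\zeta_t|+u_t$, Eq.~(\ref{error}) yields $u_{t+1}\le\mu u_t+b\theta$ for $t<t_*$. Using $u_0=0$ and $b<\mu-1$, we obtain $u_t\le\mu^t\theta\le\rho$ for $t\le t_*$.

By Eq.~(\ref{rbound}), $r^i_t\ge\min(w_*,2-\mu)>\rho$, so no spin changes up to time $t_*$. Moreover $r^i_{t_*}\ge1-\delta$, and
\begin{equation}
b|m|\le\rho\le\frac{(2-\mu)\delta}{a}\le\frac{(2-a)\delta}{a}=d-\delta.
\end{equation}
Hence $w^i_{t_*}\ge1-d$ for all $i$, and Lemma~\ref{box} applies. \hfill$\square$

Lemma~\ref{freeze} and Eq.~(\ref{desync}) prove Theorem~\ref{T1}(a).

For Theorem~\ref{T2}(a), note that $\theta$ increases and $t_*$ does not increase with $\delta$. It is therefore enough to evaluate the bound at $\delta=\Lambda/L$. There $t_*=O(L)$ and $\ln(1/\theta)=[\Lambda_+/\Lambda+o(1)]L$. Since $\Lambda>\Lambda_+$, we have $\theta/\eta\ge e^{cL}$ for some $c>0$ and all large $L$. Thus $|m|\le\theta/2$ and $N\theta^2\ge e^{2cL}$, and the bound in Lemma~\ref{freeze} tends to zero.

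\subsection{Desynchronized ordered states.}

We first show that, close to $\varepsilon_s$, a mean field of fixed size forces complete order. Write $K=\{i:s^i=-1\}$ and $v^i_t=g(x^i_t)$. Call the step $t\to t+1$ \emph{regular} if $x^i_{t+1}\le1$ for all $i\in K$.

\begin{lemma}\label{runaway}
For each $\kappa\in(0,1)$ there are $\omega>0$ and an integer $n$, independent of $N$, with the following property. Suppose that $0<\delta\le\omega$ and $|m|\le\omega$, and that at some time $t_0$,
\[
w^i_{t_0}\ge\kappa\ \text{ for all } i,\qquad h_{t_0}\ge\kappa^2/2.
\]
Then all spins are positive from time $t_0+n$ on, and no map outside $K$ changes its spin after $t_0$.
\end{lemma}

\emph{Proof.} Put $\beta=(\mu-1)\kappa^2/8$ and take an integer $n>4/\beta$. Choose $\omega$ so small that
\begin{equation}
\omega\le\beta/2,\qquad 2n\omega\le\kappa^2/4,\qquad (1+\omega)^n(1-\kappa)<1.
\end{equation}
In particular, $b=\mu-1-\delta\ge(\mu-1)/2$.

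Consider a regular step with $h_t>0$. For $i\in K$ we use $g(x)\ge x$ on $x\le1$. For $i\notin K$ we use $g(v^i_t)=v^i_t$ and the Lipschitz property. This gives
\begin{equation}
v^i_{t+1}\ge v^i_t-\delta+bh_t\quad(i\in K),\qquad
v^i_{t+1}\ge v^i_t-\delta-bh_t\quad(i\notin K).
\end{equation}
Averaging over $i$, we find $h_{t+1}\ge h_t-\delta-mbh_t\ge h_t-2\omega$.

During the $n$ steps following $t_0$, as long as the steps are regular, we therefore have $h_t\ge\kappa^2/4$. Each $v^i$ with $i\in K$ then gains at least $\beta-\omega\ge\beta/2$ per step. Since $|v^i|\le1$, these $n$ steps cannot all be regular.

At the end of the first irregular step, some map of $K$ exceeds $1$. At time $t_0$ the values $v^i$, $i\in K$, were in $[-1,-\kappa]$. By Eq.~(\ref{pair}), the maps of $K$ now differ by at most $a^n(1-\kappa)<1$, so they are all positive. The other maps have remained positive, because the field was positive in every step used. The orbit has entered the invariant region $(0,2)^N$. \hfill$\square$

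We now prove Theorem~\ref{T2}(b) by showing that the initial fluctuation grows until Lemma~\ref{runaway} applies.

\emph{Choice of constants.} Since $\Lambda<\Lambda_-$, there is $\tau_1>0$ with $F(e^{-\tau_1})>1/2$ such that the part $[0,\tau_1]$ of the integral in Eq.~(\ref{constants}) exceeds $\Lambda$. By continuity of $F$, we can fix $\kappa\in(0,w_*/2)$ so small that the nonincreasing function
\begin{equation}
q(\tau)=2F\big((1-\kappa)e^{-\tau}\big)-1-3\kappa
\end{equation}
satisfies $\kappa\le q\le1$ on $[0,\tau_1]$, and
\begin{equation}
J=\int_0^{\tau_1}\ln\big[1+(\mu-1)q(\tau)\big]\,d\tau>\Lambda.
\end{equation}
Set $\gamma=1+(\mu-1)\kappa$, $\alpha=\Lambda/L$ and $T=\lfloor\tau_1/\alpha\rfloor$. By hypothesis $0<\delta\le\alpha$. Hence $a^t\le e^{\alpha t}$, and $b\to\mu-1$ as $\eta\to0$.

\emph{Typical initial conditions.} Let $F_N$ be the empirical distribution function of the $w^i_0$, and let $Z=\sum_{t\ge0}\gamma^{-t}|\zeta_{t+1}-\zeta_t|$. We claim that, with probability tending to one,
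\begin{equation}
F_N\ge F-\kappa,\qquad |h_0|\ge\eta L^{-1/2},\qquad Z\le\kappa b\,\eta L^{-1/2}.
\label{typical}
\end{equation}

The first inequality follows from the Glivenko--Cantelli theorem.

For the second, note that $h_0$ has mean $m\,\mathrm Ew^1_0$ and variance $N^{-1}\mathrm{Var}\,w^1_0$, where both $\mathrm Ew^1_0$ and $\mathrm{Var}\,w^1_0$ are positive constants. If $|m|\sqrt N\le L^{1/4}$, failure confines $\sqrt N h_0$ to an interval of length $O(L^{-1/4})$. By the Berry--Esseen theorem for independent summands \cite{Feller}, this has probability $O(L^{-1/4}+N^{-1/2})$. If $|m|\sqrt N>L^{1/4}$, then for large $L$ we have $\eta\le2|m|$, and failure requires $h_0$ to deviate from its mean by at least half the modulus of that mean. By Chebyshev's inequality, this has probability $O(L^{-1/2})$.

For the third, $|r^i_{t+1}-r^i_t|=|g(ar^i_t)-g(r^i_t)|\le\delta$. So $\zeta_{t+1}-\zeta_t$ has mean at most $\delta|m|$ in modulus and standard deviation at most $\delta N^{-1/2}$. Therefore $\mathrm EZ\le\delta\eta\,\gamma/(\gamma-1)=O(\eta/L)$, and Markov's inequality completes the claim.

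From here on the argument is deterministic. We assume Eq.~(\ref{typical}) and, by the symmetry $x\to-x$, that $h_0>0$.

\emph{Growth of the field.} Define
\begin{equation}
U_0=0,\qquad U_{t+1}=aU_t+bh_t.
\end{equation}
We prove by induction that, if $t\le T$ and $U_0,\dots,U_t\le\kappa$, then
\begin{equation}
h_t>0\quad\text{and}\quad h_t\ge q(\alpha t)\,U_t.
\label{cone}
\end{equation}
The case $t=0$ is clear. Let $t\ge1$, and assume Eq.~(\ref{cone}) at all earlier times.

For $q\le1$ we have $a+bq=1+(\mu-1)q+\delta(1-q)\ge1+(\mu-1)q$. Consequently
\begin{equation}
U_t\ge bh_0\prod_{k=1}^{t-1}\big[1+(\mu-1)q(\alpha k)\big]\ge bh_0\gamma^{t-1}.
\label{growth}
\end{equation}
Together with Eq.~(\ref{typical}), this gives $|\zeta_t-\zeta_0|\le\gamma^{t-1}Z\le\kappa U_t$. Since $\zeta_0=h_0>0$, it follows that $\zeta_t\ge-\kappa U_t$.

All earlier fields are positive, so Eq.~(\ref{error}) yields
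\begin{equation}
|w^i_t-r^i_t|\le U_t\quad\text{for all } i.
\label{all}
\end{equation}

Now consider a map with $w^i_0\le(1-\kappa)e^{-\alpha t}$. For every $k\le t$ we have $0<a^kw^i_0\le1-\kappa$ and $0\le U_k\le\kappa$. Thus $a^kw^i_0+s^iU_k$ lies in $[-1,1]$, where $g$ is the identity. By induction on $k$,
\begin{equation}
r^i_k=a^kw^i_0,\qquad w^i_k=a^kw^i_0+s^iU_k.
\end{equation}
For these maps, $s^i(w^i_t-r^i_t)=U_t$ exactly. They form a fraction $\phi\ge F((1-\kappa)e^{-\alpha t})-\kappa$ of the system. Using Eq.~(\ref{all}) for the remaining maps, we get
\begin{equation}
h_t=\zeta_t+\frac1N\sum_i s^i(w^i_t-r^i_t)\ge(2\phi-1-\kappa)U_t\ge q(\alpha t)U_t>0.
\end{equation}
This proves Eq.~(\ref{cone}).

\emph{Passage to order.} Suppose that $U_t\le\kappa$ for all $t\le T$. The integrand of $J$ is nonincreasing and at most $\ln\mu$. Hence the logarithm of the product in Eq.~(\ref{growth}), at $t=T$, is at least $J/\alpha-2\ln\mu$. Since $\eta=e^{-L}$,
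\begin{equation}
\kappa\ge U_T\ge b\,\mu^{-2}L^{-1/2}\exp\big[(J/\Lambda-1)L\big],
\end{equation}
which is false for large $L$.

There is therefore a first time $t_0<T$ with $U_{t_0+1}>\kappa$. Equation~(\ref{cone}) gives $U_{t_0}\le h_{t_0}/\kappa$, so
\begin{equation}
\kappa<aU_{t_0}+bh_{t_0}\le\mu h_{t_0}/\kappa,
\end{equation}
and $h_{t_0}\ge\kappa^2/2$. For large $L$ we have $2-a\ge w_*$, and Eqs.~(\ref{rbound}) and (\ref{all}) give $w^i_{t_0}\ge w_*-\kappa\ge\kappa$ for all $i$. Finally, $\delta$ and $m$ tend to zero. Lemma~\ref{runaway} now shows that the orbit orders by time $T+n=O(L)$.

The field was positive up to $t_0$, so no initially positive spin ever changes. With Eq.~(\ref{desync}), this proves Theorem~\ref{T2}(b). \hfill$\square$

Both parts of Theorem~\ref{T2} also hold when $m\ne0$ is fixed and sufficiently small, and $N\to\infty$. The bound in Lemma~\ref{freeze} then tends to zero. Moreover, $h_0\to m\,\mathrm Ew^1_0$ in probability, and $Z$ is at most $\delta|m|\gamma/(\gamma-1)$ plus a term of mean $O(N^{-1/2})$. So Eq.~(\ref{typical}) again holds with probability tending to one. A small bias thus produces a desynchronized ordered phase that survives in the infinite system, with a width of order $1/\ln(1/|m|)$.

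\subsection{Ordered states at stronger coupling.}

Here $m=0$. Almost surely $h_0\ne0$, and by symmetry we take $h_0>0$.

\emph{Proof of Theorem~\ref{T1}(b).} Now $0\le a\le1$. If $a=0$, all maps equal $\mu h_0>0$ after one step. Otherwise $g(av^i_t)=av^i_t$, and a regular step with $h_t>0$ gives
\begin{equation}
v^i_{t+1}\ge av^i_t+bh_t\quad(i\in K),\qquad
v^i_{t+1}\ge av^i_t-bh_t\quad(i\notin K).
\end{equation}
The two groups have equal size, so $h_{t+1}\ge ah_t$. While the steps are regular, $h_t\ge a^th_0>0$, and $a^{-t}v^i_t$ gains at least $bh_0/a$ per step for each $i\in K$.

Either all maps of $K$ become positive in this way, or an irregular step comes first. In the second case they are all positive at the end of that step, because by Eq.~(\ref{pair}) they differ by at most $1-w_*<1$. The other maps remain positive throughout. Hence $p_\infty=1/2$ and $\langle M\rangle=1$. Synchronization for $a<1$ follows from Eq.~(\ref{pair}). \hfill$\square$

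\emph{Proof of Theorem~\ref{T1}(c).} Now $-1<a<0$, and $h_0\to0$ in probability. As soon as $bh_0<|a|w_*$, we have $s^ix^i_1=aw^i_0+s^ibh_0<0$ for all $i$, so $p_\infty=0$.

Put $c=(1-|a|)/4$, assume $h_0<c$, and let $t_1$ be the first time at which $\mu^th_0\ge c$. For $1\le t\le t_1$,
\begin{equation}
x^i_t=a^t\big[g(x^i_0)-h_0\big]+\mu^th_0.
\end{equation}
This follows by induction, since the right side has modulus at most $|a|+3c\le1$ and so lies on the linear branch. As $t_1\to\infty$ in probability, all $x^i_{t_1}$ are within $o(1)$ of $[c,2c]$.

Let $c'=\min(c,2-\mu)/2$ and $A=[c',2-c']$. The interior of $A$ contains both $[c,2c]$ and the interval $[\mu c',\mu]\supset f(A)$. For $t\ge t_1$, Eq.~(\ref{pair}) gives
\begin{equation}
|x^i_{t+1}-f(x^i_t)|=b\,|h_t-g(x^i_t)|\le4b|a|^{t_1}=o(1).
\end{equation}
The orbit therefore remains in $A^N$. It orders, and by Eq.~(\ref{pair}) it synchronizes. \hfill$\square$

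\subsection{Comparison with simulations.}

For amplitudes uniform on $I^+$, we have $w_*=2-\mu$ and
\begin{equation}
F(u)=\frac{[u-(2-\mu)]_++[u-\mu(2-\mu)]_+}{\mu(\mu-1)},\qquad u\le1.
\end{equation}
At $\mu=1.9$ this gives
\begin{equation}
\Lambda_+=\ln1.9\,\ln10\approx1.48,\qquad
\Lambda_-=\int_{0.5725}^1\ln\Big(\frac{4u-0.39}{1.9}\Big)\frac{du}{u}\approx0.18.
\end{equation}
By Eq.~(\ref{law}), $\varepsilon_1(N)\to9/19$, and $[\varepsilon_s-\varepsilon_1(N)]\ln N$ is asymptotically between about $0.19$ and $1.56$. The value $\varepsilon_1=0.43$ reported for $N=10^5$ \cite{AC} corresponds to $0.50$. It lies in this range, although Eq.~(\ref{law}) is only an asymptotic statement.

Lemma~\ref{box} also makes a prediction valid at every even size. At $\mu=1.9$ and $\varepsilon=0.45$, where Ref.~\cite{AC} observes order, a balanced system whose amplitudes all start within $0.086$ of $1$ is frozen forever.

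The two constants approach each other for narrow initial distributions. If $w^i_0$ is supported in $[w_*,w^*]$, Eq.~(\ref{constants}) gives
\begin{equation}
\ln\mu\,\ln\frac1{w^*}\le\Lambda_-\le\Lambda_+=\ln\mu\,\ln\frac1{w_*}.
\end{equation}
Thus $\Lambda_+/\Lambda_-\to1$ as the support shrinks to a point of $(0,1)$. Neither bound in Eq.~(\ref{law}) can be improved by a factor independent of the initial distribution.

\section{Conclusions.}
\label{V}

For equally populated phases and every $\mu\in(1,2)$, the ordering threshold of the infinite system is exactly the synchronization threshold $1-1/\mu$. The jumps of the persistence and of the magnetization seen in Ref.~\cite{AC} survive the limit, but they move to this value. Trapping regions for the disordered state exist at every smaller coupling. A finite system orders earlier when its initial fluctuation grows large before such a region is reached. The resulting interval of desynchronized order has a width of order $1/\ln N$, which accounts for its being clearly visible with $10^5$ maps.

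Apart from Eq.~(\ref{desync}), the proofs use only the four properties of $g$ listed before Eq.~(\ref{gprop}) and the continuity of $F$. The statements on freezing and ordering therefore hold for any outer branches compatible with these assumptions.

We have determined the limit of the threshold and the order of its finite-size correction, but not the exact prefactor for a broad initial distribution. That would require control of the maps that have already reached the turning points, whose response we bounded by its worst case. The turbulent range $\varepsilon>1+1/\mu$ is also outside the present analysis.

\end{document}
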